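# A Feller test for every growth rate: exact uniqueness classes for one-dimensional diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karatzas and Ruf showed, for locally Hölder coefficients, that the tail $U$ of the explosion time of a one-dimensional diffusion is the least nonnegative solution of a Cauchy problem. They also showed that this problem has a unique *bounded* solution exactly when Feller's test excludes explosion. We replace boundedness by an arbitrary growth bound $h\ge1$. For every regular diffusion and every $h$, we give an explicit series whose divergence at both endpoints is necessary and sufficient for uniqueness among solutions with $|u|\le Ch$. The same series decides when $U$ is least among supersolutions with $u\ge -Ch$. The test contains Feller's test, Täcklind's theorem and the Bayraktar–Xing criterion.

## 1. Introduction

### 1.1 Previous results

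Karatzas and Ruf [KR] consider $dX=\mathfrak s(X)\,(dW+\mathfrak b(X)\,dt)$ on $I=(\ell,r)$, with $\mathfrak s\ne0$ and with $\mathfrak s^{-2}$ and $\mathfrak b/\mathfrak s$ locally integrable. Let $S$ be the explosion time and $U(t,x)=\mathbb P_x(S>t)$. The associated Cauchy problem is
$$u_t=\tfrac12\mathfrak s^2u_{xx}+\mathfrak b\mathfrak s\,u_x,\qquad u(0,\cdot)=1. \tag{1}$$
For locally Hölder coefficients, they prove that $U$ is the least nonnegative supersolution of (1) (Proposition 5.4). Their characterization of explosions (Theorem 5.9) includes the equivalence of four statements:

- Feller's function diverges at both endpoints.
- $S=\infty$ almost surely.
- The constant $1$ is the least nonnegative solution of (1).
- The constant $1$ is the only bounded solution of (1).

They remark that boundedness cannot simply be dropped. Wang [W] obtained a viscosity characterization of $U$ for continuous coefficients. The separate question in [KR] on the support of $S$ was settled by Bruggeman and Ruf [BR].

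For unbounded solutions, the results I know are of three kinds.

1. **Sharp growth for special operators.** Refining Tikhonov, Täcklind [T] proved that for the heat equation and positive nondecreasing $k$, the bound $|u|\le Ce^{|x|k(|x|)}$ gives uniqueness if and only if $\int^\infty dx/k=\infty$. There are extensions under growth or structure conditions on the coefficients [Z, KK, EKP, FG].
2. **General coefficients for special growth.** For driftless equations on $(0,\infty)$ with data prescribed at $0$, Bayraktar and Xing [BX] showed that uniqueness under linear growth is equivalent to $\int^\infty x\,\mathfrak s^{-2}dx=\infty$. Their proof of necessity assumes Hölder continuity. For strict local martingales with measurable volatility, Çetin and Larsen [CL] prove uniqueness among solutions dominated by a $\lambda$-harmonic function, with extra conditions at entrance boundaries.
3. **General sufficient conditions.** The main example is Grigor'yan's integral uniqueness class [G].

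To my knowledge, no necessary and sufficient condition was known when both the diffusion and the growth bound are arbitrary. This paper gives one.

### 1.2 Setting

Let $X$ be any regular diffusion on an open interval $I=(\ell,r)$, with no killing inside $I$, run until its exit time $S$ from $I$. After a change of variable, $X$ is in natural scale. Its generator is then $\frac{d}{dm}\frac{d}{dx}$, where the speed measure $m$ is a Radon measure with full support. It may be singular or have atoms. The equation is
$$u_{xx}=u_t\,m. \tag{2}$$

Fix $T\in(0,\infty]$. A *solution* is a continuous function on $[0,T)\times I$ that satisfies (2) in the sense of distributions on $(0,T)\times I$. A *subsolution* satisfies $u_{xx}\ge u_tm$ instead, and a *supersolution* satisfies $u_{xx}\le u_tm$. A solution is *regular* if all its $t$-derivatives exist and are jointly continuous.

For (1), the change of variable is the scale function $p$, with $p'=\exp(-2\int\mathfrak b/\mathfrak s)$, and the speed measure is $2\,dx/(p'\mathfrak s^2)$. Classical (super)solutions of (1) become (super)solutions in our sense. If $\mathfrak s$ and $\mathfrak b$ are continuous, regular solutions are classical.

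Fix any $c\in I$ with $m(\{c\})=0$. For $x\in(c,r)$ define
$$v_0(x)=1,\qquad v_n(x)=\iint_{(c,x)^2}(x-y\vee z)^2\,v_{n-1}(y\wedge z)\,m(dy)\,m(dz).$$
A *weight* is any Borel function $h:I\to[1,\infty)$. Put
$$\boxed{\ \Sigma_r(h)=\sum_{n=1}^\infty\ \sup_{j\ge n}\ \sup_{c<x<r}\left(\frac{v_j(x)}{h(x)^2}\right)^{1/(2j)}\ }$$
and define $\Sigma_\ell(h)$ by reflection.

### 1.3 Results

**Theorem 1.** For every such diffusion and every weight $h$, the following are equivalent.

- **(a)** $\Sigma_\ell(h)=\Sigma_r(h)=\infty$.
- **(b)** For all $t>0$ and $\xi\in I$, we have $\inf_\sigma\mathbb E_\xi[h(X_\sigma);\,\sigma\le t]=0$. The infimum is over stopping times $\sigma$ that do not exceed the exit time from some compact subinterval of $I$.
- **(c)** Every supersolution with $u(0,\cdot)\ge1$ and $u\ge-Ch$ for some constant $C$ satisfies $u\ge1$.
- **(d)** The only solution with $u(0,\cdot)=1$ and $|u|\le Ch$ for some constant $C$ is $u\equiv1$.

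If (a) fails, then (c) and (d) fail even among regular solutions.

By linearity, (d) is equivalent to uniqueness in the class $|u|\le Ch$ for all initial data. For $h\equiv1$, condition (a) is Feller's test (Section 7.1) and (b) says that $S=\infty$ almost surely.

The second theorem also covers diffusions that explode. Let $\mathcal S_h$ be the set of supersolutions $u$ such that

- $u(0,\cdot)\ge1$;
- $u\ge-Ch$ for some constant $C$;
- $\liminf_{x\to\beta}\inf_tu(t,x)\ge0$ at each accessible endpoint $\beta$.

This set contains every nonnegative supersolution with $u(0,\cdot)\ge1$.

**Theorem 2.** The function $U$ is a regular solution. It is the least element of $\mathcal S_h$ if and only if $\Sigma_\beta(h)=\infty$ at every inaccessible endpoint $\beta$. Otherwise $\mathcal S_h$ has no least element.

Taking $h\equiv1$ gives the results of [KR] quoted above without Hölder continuity. That case and the regularity of $U$ are essentially classical (compare [IM, §4.11]). What is new is the exact criterion for every $h$. Section 7 evaluates it for monotone drifts of arbitrary growth and for rough periodic media.

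**Sources of ideas.** Using a widening sequence of space-time rectangles goes back to [T]; see also [G]. Upper envelopes and outer functions are the standard tools of Denjoy–Carleman theory [Ko]. Null solutions given by contour integrals of eigenfunctions go back to Hille. The new ingredient is an entropy function $K$, which makes the uniqueness and non-uniqueness arguments match exactly.

## 2. Preliminaries

Primes denote right derivatives in $x$. We write $H_x$ for the hitting time of $x$ and set $e^{-\lambda\cdot\infty}=0$. The positive constants $C$ and $\delta$ may change from line to line. We use the following standard facts [IM, Chapters 4–5; KaK].

**(F1)** If $f$ is continuous and $f''=g\,m$ with $g$ locally bounded, then $f(X_s)-\int_0^sg(X_v)\,dv$, stopped on leaving a compact subinterval, is a martingale.

**(F2)** For $\operatorname{Re}\lambda>0$, the function $x\mapsto\mathbb E_xe^{-\lambda S}$ solves
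$$f''=\lambda f\,m \tag{3}$$
on $I$. The function $x\mapsto\mathbb E_xe^{-\lambda H_c}$ solves (3) on $(\ell,c)$ and tends to $1$ as $x\uparrow c$. The complex case follows from the real case by analytic continuation of the integrated equation.

**(F3)** Let $\varphi_\lambda$ and $\vartheta_\lambda$ solve (3) with $\varphi_\lambda(c)=\vartheta_\lambda'(c)=1$ and $\varphi'_\lambda(c)=\vartheta_\lambda(c)=0$. For $x>c$,
$$\varphi_\lambda(x)=\prod_{n\ge1}\Big(1+\frac{\lambda}{\lambda_n(x)}\Big),\qquad \vartheta_\lambda(x)=(x-c)\prod_{n\ge1}\Big(1+\frac{\lambda}{\mu_n(c,x)}\Big).$$
Here $\lambda_n(x)$ are the Neumann–Dirichlet eigenvalues, and $\mu_n(c,x)$ the Dirichlet eigenvalues, of $-\frac d{dm}\frac d{dx}$ on $(c,x)$. Both sequences are infinite and positive, with summable reciprocals. By min–max, $\lambda_n(x)$ is nonincreasing in $x$, and $\mu_n$ does not increase when the interval is enlarged. Comparing coefficients of $\lambda$ gives
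$$\sum_n\frac1{\lambda_n(x)}=w(x):=\int_c^x(x-y)\,m(dy).$$

**(F4)** (Feller's test.) The endpoint $r$ is accessible if and only if $w(r-)<\infty$.

**Lemma 3 (maximum principle).** Let $z$ be a continuous subsolution on $[t_0,t_1]\times[a,b]$, where $[a,b]\subset I$. Then $z$ attains its maximum on the parabolic boundary $\{t=t_0\}\cup\{x=a\}\cup\{x=b\}$.

*Proof.* Mollify in $t$ with a one-sided kernel. The mollified functions converge uniformly, so we may assume that $z_t$ is continuous and that $z_{xx}(t,\cdot)\ge z_t(t,\cdot)\,m$ for each $t$.

Suppose $z-\varepsilon t$ has a maximum off the parabolic boundary. Then $z_t\ge\varepsilon$ at that point. Since $m$ has full support, $z(t,\cdot)$ is strictly convex nearby, which is impossible at a maximum. Let $\varepsilon\downarrow0$. ∎

**Lemma 4.** For $x>c$ and $\operatorname{Re}\lambda>0$, the ratio $q=\varphi_\lambda(x)/\vartheta_\lambda(x)$ satisfies
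$$\operatorname{Re}q\ge\frac1{x-c},\qquad |q|\ge\delta\min(1,|\lambda|),$$
with $\delta>0$ independent of $x$ and $\lambda$.

*Proof.* The function $\chi=\varphi_\lambda-q\vartheta_\lambda$ has $\chi(c)=1$, $\chi'(c)=-q$ and $\chi(x)=0$. Integration by parts gives
$$q=A+\lambda B,\qquad A=\int_c^x|\chi'|^2dy,\quad B=\int_c^x|\chi|^2dm.$$
By Cauchy–Schwarz, $A\ge1/(x-c)$. This proves the first bound.

Next, $|q|\ge\max(A,|\lambda|B)$. Fix $c'\in(c,r)$ and extend $\chi$ by zero to the right of $x$. If $|\chi|\le\frac12$ somewhere in $[c,c']$, then $A\ge1/(4(c'-c))$. Otherwise $B\ge m((c,c'))/4$. ∎

## 3. The entropy form of the test

Let $\kappa(a)=\log(1+a)-a/(1+a)$. For $\lambda\ge0$ and $x\in[c,r)$, define
$$\tau(\lambda,x)=\partial_\lambda\log\varphi_\lambda(x)=\sum_n\frac1{\lambda+\lambda_n(x)},$$
$$K(\lambda,x)=\log\varphi_\lambda(x)-\lambda\,\tau(\lambda,x)=\sum_n\kappa\Big(\frac\lambda{\lambda_n(x)}\Big).$$
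Both vanish at $x=c$. The function $1/\varphi_\lambda(x)$ is the Laplace transform of the passage time from $c$ to $x$ for the diffusion reflected at $c$. Thus $K$ is the relative entropy of the exponentially tilted passage-time law.

Note that $\partial_\lambda K=\sum_n\lambda(\lambda+\lambda_n(x))^{-2}$, and that $w$ is strictly increasing. So (F3) gives:

**(M)** The function $\tau(\lambda,x)$ is strictly increasing in $x$. For $x\le y$, the difference $K(\lambda,y)-K(\lambda,x)$ is continuous and nondecreasing in $\lambda$, and vanishes at $\lambda=0$.

Moreover, $K/\lambda^2=-\partial_\lambda(\lambda^{-1}\log\varphi_\lambda)$, and $\lambda^{-1}\log\varphi_\lambda(x)\to0$ as $\lambda\to\infty$. Hence
$$\int_\omega^\infty K(\lambda,x)\frac{d\lambda}{\lambda^2}=\frac{\log\varphi_\omega(x)}\omega,\qquad \int_\omega^\infty\big(K(\lambda,x)-K(\omega,x)\big)\frac{d\lambda}{\lambda^2}=\tau(\omega,x). \tag{4}$$

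Define the nondecreasing function $\Omega$ and its logarithmic integral by
$$\Omega(\lambda)=\sup_{c<x<r}\big(K(\lambda,x)-\log h(x)\big)^+,\qquad J_r(h)=\int_1^\infty\Omega(\lambda)\,\frac{d\lambda}{\lambda^2}.$$

**Lemma 5.** For $\omega\ge0$ and $x>c$,
$$|\varphi_{i\omega}(x)|^2=\sum_{n\ge0}v_n(x)\,\omega^{2n},\qquad K(\omega,x)\le\log|\varphi_{i\omega}(x)|\le K(4\omega,x). \tag{5}$$

*Proof.* Write $f=\varphi_{i\omega}$ and $F(s)=\int_{(c,s]}f\,dm$, so that $f'=i\omega F$. By Fubini's theorem,
$$\int_{(c,y)}\big(f(y)-f(z)\big)\overline{f(z)}\,m(dz)=\int_c^yf'\,\overline F\,ds=i\omega\int_c^y|F|^2ds,$$
which is purely imaginary. Therefore
$$|F(s)|^2=\iint_{(c,s]^2}\operatorname{Re}\big(f(y)\overline{f(z)}\big)\,m(dy)\,m(dz)=\iint_{(c,s]^2}|f(y\wedge z)|^2\,m(dy)\,m(dz).$$
Since $\overline f f''$ is purely imaginary, $(|f|^2)''=2|f'|^2=2\omega^2|F|^2$. Integrating twice gives
$$|f(x)|^2=1+\omega^2\iint_{(c,x)^2}(x-y\vee z)^2\,|f(y\wedge z)|^2\,m(dy)\,m(dz).$$
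Iterate this identity. The partial sums of $\sum_n v_n(x)\omega^{2n}$ are at most $|f(x)|^2$, so its terms tend to zero. The remainder after $n$ steps is at most $v_n(x)\omega^{2n}\max_{[c,x]}|f|^2$. This proves the first formula.

For the inequalities, it suffices by (F3) to show that
$$\kappa(a)\le\tfrac12\log(1+a^2)\le\kappa(4a).$$
The first follows from $\kappa'(a)=a/(1+a)^2\le a/(1+a^2)$. For the second, concavity of the logarithm gives $\log\frac{1+4a}{1+2a}\ge\frac{2a}{1+4a}$. Hence
$$\kappa(4a)\ge\log\frac{(1+2a)^2}{1+4a}=\frac12\log\Big(1+a^2\,\frac{8+32a+16a^2}{(1+4a)^2}\Big)\ge\frac12\log(1+a^2).\qquad∎$$

**Lemma 6.** $\Sigma_r(h)=\infty$ if and only if $J_r(h)=\infty$.

*Proof.* Let $M(\omega,x)=\max_n\omega^n\sqrt{v_n(x)}$. By (5),
$$M(\omega,x)\le|\varphi_{i\omega}(x)|\le2M(2\omega,x).$$
Put $\widetilde\Omega(\omega)=\sup_x\log^+(M(\omega,x)/h(x))$. Then $\widetilde\Omega(\omega)\le\Omega(4\omega)$ and $\Omega(\omega)\le\widetilde\Omega(2\omega)+\log2$. So $J_r(h)$ is finite exactly when $\widetilde J=\int_1^\infty\widetilde\Omega(\omega)\,\omega^{-2}d\omega$ is finite.

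Let $\gamma_n$ be the $n$th term of $\Sigma_r(h)$. Since $h\ge1$,
$$\widetilde\Omega(\omega)=\sup_{n\ge1}\,n\log^+(\omega\gamma_n).$$
The supremum over $j\ge n$ in $\gamma_n$ is harmless here, because $n\log^+a\le j\log^+a$.

If $\gamma_1=\infty$, both $\Sigma_r(h)$ and $\widetilde J$ are infinite. Otherwise $(\gamma_n)$ is finite and nonincreasing, so
$$\#\{n:\omega\gamma_n\ge e\}\le\widetilde\Omega(\omega)\le\sum_n\log^+(\omega\gamma_n).$$
Integration gives $\sum_n\min(1,\gamma_n/e)\le\widetilde J\le\sum_n\gamma_n$. ∎

## 4. Divergence gives a comparison principle

Put $\Phi_\omega(x)=\varphi_\omega(x\vee c)$ for $x\in I$ and $\omega>0$. Then $\Phi_\omega''\le\omega\Phi_\omega\, m$. So $e^{\omega t}\Phi_\omega(x)$ is a supersolution. By (F1), $e^{-\omega s}\Phi_\omega(X_s)$ is a supermartingale when stopped on leaving a compact subinterval.

**Proposition 7 (barrier).** Suppose $J_r(h)=\infty$. Let $\xi\in I$, $t_*>0$ and $\varepsilon\in(0,1)$. There are a nondecreasing right-continuous step function $R:[0,t_*]\to(\xi,r)$, with finitely many steps, and a positive function $V(s,x)$, such that:

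1. On each interval where $R$ is constant, $V(s,x)$ is a constant multiple of $e^{-\omega s}\Phi_\omega(x)$ for some $\omega>0$.
2. At each jump time $s$, we have $V(s,x)\le V(s-,x)$ for $x\le R(s-)$.
3. $V(s,R(s))\ge h(R(s))$ for all $s$.
4. $V(0,\xi)\le\varepsilon$.

*Proof.* **Step 1: choice of levels.** Let $x_0=\xi\vee c$. Put $a(x_0)=\varepsilon$, and $a(y)=h(y)$ for $y>x_0$. For $y\in[x_0,r)$ define
$$g_y(\lambda)=K(\lambda,y)-K(\lambda,x_0)-\log\big(a(y)/\varepsilon\big).$$
In particular $g_{x_0}=0$. By (M) and $h\ge1$,
$$\sup_yg_y(\lambda)\ge\Omega(\lambda)-K(\lambda,x_0)-\log(1/\varepsilon).$$
By (4), it follows that $\int_1^\infty\sup_yg_y(\lambda)\,\lambda^{-2}d\lambda=\infty$.

A supremum of continuous functions on $[0,\infty)$ equals the supremum of a countable subfamily. By monotone convergence, there is a finite set $Y\ni x_0$ such that $G=\max_{y\in Y}g_y\ge0$ satisfies
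$$\int_0^\infty G(\lambda)\,\lambda^{-2}d\lambda>t_*.$$

Let $y(\lambda)$ be the largest $y\in Y$ attaining the maximum. By (M), $g_{y'}-g_y$ is continuous and nondecreasing when $y<y'$. Thus $y(\lambda)$ is nondecreasing and right-continuous. It equals $x_0$ for small $\lambda$, since $g_y(0)<0$ for $y>x_0$.

Let its values be $x_0<x_1<\dots<x_N$, with the jump to $x_j$ occurring at $\omega_j$. Then $0<\omega_1<\dots<\omega_N$. By continuity, $g_{x_j}(\omega_j)=g_{x_{j-1}}(\omega_j)$. Writing $a_j=a(x_j)$, this says
$$K(\omega_j,x_j)-K(\omega_j,x_{j-1})=\log(a_j/a_{j-1}). \tag{6}$$

**Step 2: choice of times.** Put
$$t_j=\tau(\omega_j,x_j)-\tau(\omega_j,x_{j-1})>0,\qquad s_j=t_1+\dots+t_j,\qquad s_0=0.$$
We have $G=\sum_j\mathbf 1_{[\omega_j,\infty)}\,(g_{x_j}-g_{x_{j-1}})$. By (6) and the second identity in (4), the $j$th summand has integral $t_j$ against $\lambda^{-2}d\lambda$. Hence $s_N>t_*$.

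**Step 3: the barrier.** For $s\in[s_{j-1},s_j)$ put
$$R(s)=x_j,\qquad V(s,x)=a_j\,e^{\omega_j(s_j-s)}\,\frac{\Phi_{\omega_j}(x)}{\Phi_{\omega_j}(x_j)}.$$
Properties 1 and 3 are immediate. By (6) and the identity $K+\lambda\tau=\log\varphi_\lambda$,
$$V(s_{j-1},x)=a_{j-1}\,\frac{\Phi_{\omega_j}(x)}{\Phi_{\omega_j}(x_{j-1})}.$$
For $j=1$ this gives property 4.

For $j\ge2$, the left limit $V(s_{j-1}-,x)$ is the same expression with $\omega_{j-1}$ in place of $\omega_j$. When $x\le x_{j-1}$, the ratio $\Phi_\omega(x)/\Phi_\omega(x_{j-1})$ is nonincreasing in $\omega$, because its logarithmic derivative is $\tau(\omega,x\vee c)-\tau(\omega,x_{j-1})\le0$. This gives property 2. ∎

**Proposition 8 (comparison).** Let $z$ be a subsolution with $z(0,\cdot)\le0$ and $z\le Ch$. Suppose that at each endpoint $\beta$, either $\Sigma_\beta(h)=\infty$ or $\liminf_{x\to\beta}\sup_tz(t,x)\le0$. Then $z\le0$.

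*Proof.* We may take $C=1$. Fix $t_*\in(0,T)$, $\xi\in I$ and $\varepsilon\in(0,1)$.

If $\Sigma_r(h)=\infty$, take $(R^+,V^+)$ from Lemma 6 and Proposition 7. Otherwise take a constant $R^+>\xi$ with $z(\cdot,R^+)\le\varepsilon$, and let $V^+\equiv\varepsilon$. Choose $(R^-,V^-)$ symmetrically at $\ell$, and put $V=V^++V^-$. We claim that
$$z(t_*-s,x)\le V(s,x)\qquad\text{for }R^-(s)\le x\le R^+(s). \tag{7}$$

This holds at $s=t_*$. Partition $[0,t_*]$ by the jump times of $R^\pm$. Let $s'<s''$ be consecutive partition points, and assume (7) at $s''$.

On the rectangle $[s',s'']\times[R^-(s'),R^+(s')]$, extend $V$ to $s''$ by its left limit. In the variable $t=t_*-s$, it is a supersolution by property 1. It dominates $z$ on the lateral sides by the choice of $(R^\pm,V^\pm)$. It dominates $z$ on the side $s=s''$ by property 2 and (7) at $s''$, since the interval $[R^-,R^+]$ widens with $s$. Lemma 3 gives (7) on $[s',s'')$.

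Backward induction yields $z(t_*,\xi)\le V(0,\xi)\le2\varepsilon$. ∎

## 5. Convergence gives a null solution

**Proposition 9.** Suppose $J_r(h)<\infty$. There is a real regular solution $u$ on $[0,\infty)\times I$ such that:

1. $u(0,\cdot)=0$, and $u$ does not vanish identically on $[0,t]\times I$ for any $t>0$.
2. $|u(t,x)|\le h(x)$ everywhere, and $|u(t,x)|\le\mathbb P_x(H_c<\infty)$ for $x\le c$.
3. For each $t$, the process $u(t-s,X_s)$, $0\le s\le t$, stopped on leaving a compact subinterval, is a martingale.

*Proof.* **Step 1: an outer function.** The nonnegative function $y\mapsto\Omega(4|y|)$ is integrable against $dy/(1+y^2)$. Regard it as a function on the imaginary axis, and let $\Pi\ge0$ be its Poisson integral in the half-plane $\operatorname{Re}\lambda>0$. Choose a holomorphic $Q$ there with $|Q|=e^{-\Pi}\le1$.

By (5), $\log|\varphi_{iy}(x)|\le\log h(x)+\Omega(4|y|)$. For $a>0$, the function $\log|1+\lambda/a|$ is the Poisson integral of its nonnegative boundary values. By (F3) and monotone convergence, so is $\log|\varphi_\lambda(x)|$. Thus
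$$|Q(\lambda)\varphi_\lambda(x)|\le h(x)\qquad(x>c,\ \operatorname{Re}\lambda>0). \tag{8}$$

**Step 2: an eigenfunction bounded on the left.** For $x\le c$, let $\psi_\lambda(x)=\mathbb E_xe^{-\lambda H_c}$. By (F2), it extends to a solution $\psi_\lambda=\varphi_\lambda+\eta(\lambda)\vartheta_\lambda$ of (3) on $I$. For a fixed $a\in(\ell,c)$,
$$\psi_\lambda(a)=1-(c-a)\,\eta(\lambda)+\lambda\int_a^c(y-a)\psi_\lambda(y)\,m(dy).$$
So $\eta$ is holomorphic and $|\eta(\lambda)|\le C(1+|\lambda|)$. Lemma 4 now gives
$$|\lambda\psi_\lambda(x)|\le C(1+|\lambda|)^2\,|\varphi_\lambda(x)|\qquad(x>c).$$

**Step 3: Laplace inversion.** Put $\widehat u(\lambda,x)=\lambda e^{-\sqrt\lambda}\,Q(\lambda)\,\psi_\lambda(x)$. By (8),
$$|\widehat u(\lambda,x)|\le C\,h(x)\,(1+|\lambda|)^2e^{-\sqrt{|\lambda|/2}}. \tag{9}$$
For $x\le c$, the factor $h(x)$ can be replaced by $\mathbb P_x(H_c<\infty)$. For $c<x\le b$, it can be replaced by $h(b)$, because $|\varphi_\lambda(x)|$ is nondecreasing in $x$ by (F3). In particular, we have a bound that is locally uniform in $x$.

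For real $t$ and $\gamma>0$, define
$$u(t,x)=\frac1{2\pi}\int_{\mathbb R}e^{(\gamma+iy)t}\,\widehat u(\gamma+iy,x)\,dy.$$
By Cauchy's theorem, this does not depend on $\gamma$. The rapid decay in (9) shows that $u$ is a complex-valued regular solution on $\mathbb R\times I$. Property 3 follows from Fubini's theorem, since the stopped process $e^{-\lambda s}\psi_\lambda(X_s)$ is a martingale by (F1).

By (9), $|u(t,x)|\le Ce^{\gamma t}h(x)$ with $C$ independent of $\gamma$, and similarly with $\mathbb P_x(H_c<\infty)$ for $x\le c$. Letting $\gamma\downarrow0$ gives property 2 up to a constant factor. Letting $\gamma\to\infty$ gives $u=0$ for $t<0$.

Since $\widehat u(\lambda,c)\ne0$, the real or imaginary part of $u$ is not identically zero. Replace $u$ by a small multiple of that part. Finally, shift time by the largest $t_0$ such that $u$ vanishes on $(-\infty,t_0]\times I$. This gives property 1 and preserves properties 2 and 3. ∎

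## 6. Proofs of the theorems

### Proof of Theorem 1

**(a)⇒(c).** Apply Proposition 8 to $1-u$.

**(c)⇒(d).** Apply (c) to $u$ and to $2-u$.

**(a)⇒(b).** Take the two barriers from the proof of Proposition 8 with $t_*=t$, and keep $R^\pm$ constant after time $t$. Let $\sigma$ be the first time $s$ at which $X_s\notin(R^-(s),R^+(s))$. The interval only widens, so $X_\sigma\in\{R^-(\sigma),R^+(\sigma)\}$.

By properties 1 and 2 of Proposition 7, $V(s\wedge\sigma,X_{s\wedge\sigma})$ is a nonnegative supermartingale on $[0,t]$. Properties 3 and 4 give $\mathbb E_\xi[h(X_\sigma);\sigma\le t]\le2\varepsilon$.

**If (a) fails, so do (b), (c) and (d).** Take $u$ from Lemma 6 and Proposition 9, or from their mirror images. The regular solutions $1\pm u$ violate (d), and one of them violates (c). Choose $(t,\xi)$ with $u(t,\xi)\ne0$. For every admissible $\sigma$, optional stopping gives
$$0<|u(t,\xi)|=\big|\mathbb E_\xi[u(t-\sigma,X_\sigma);\,\sigma\le t]\big|\le\mathbb E_\xi[h(X_\sigma);\,\sigma\le t].$$
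So (b) fails too. ∎

### Proof of Theorem 2

**Regularity.** Let $f_\lambda(x)=\mathbb E_xe^{-\lambda S}$ for $\operatorname{Re}\lambda>0$, so that $|f_\lambda|\le1$. Fix $a<a'<b'<b$ in $I$. Let $x\in[a',b']$ satisfy $m(\{x\})=0$ and $f_\lambda(x)\ne0$, and put $\zeta=f'_\lambda(x)/f_\lambda(x)$.

Use $x$ in place of $c$ in (F3) and Lemma 4. Then $f_\lambda(b)=f_\lambda(x)\,\vartheta_\lambda(b)\,(q+\zeta)$ with $\operatorname{Re}q\ge1/(b-x)$. If $\operatorname{Re}\zeta\ge0$, this gives
$$|f_\lambda(x)|\le\prod_n\Big|1+\frac\lambda{\mu_n(x,b)}\Big|^{-1}\le\prod_n\Big|1+\frac\lambda{\mu_n(b',b)}\Big|^{-1}.$$
If $\operatorname{Re}\zeta<0$, reflection gives the same bound with $\mu_n(a,a')$.

By continuity in $x$, it follows that $\sup_{[a',b']}|f_\lambda|$ decays faster than every power of $|\lambda|$. Laplace inversion gives
$$1-U(t,x)=\frac1{2\pi}\int_{\mathbb R}e^{(1+iy)t}\,\frac{f_{1+iy}(x)}{1+iy}\,dy.$$
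By (F2), $U$ is a regular solution. Clearly $U\in\mathcal S_h$.

**Sufficiency.** Suppose $r$ is accessible, and put $H_r=\lim_{x\uparrow r}H_x\ge S$. The strong Markov property gives
$$0<\mathbb E_ce^{-H_r}=\mathbb E_ce^{-H_x}\cdot\mathbb E_xe^{-H_r}.$$
Hence $\mathbb E_xe^{-H_r}\to1$ as $x\uparrow r$, so $U(\varepsilon,x)\to0$ for each $\varepsilon>0$. The same holds at $\ell$ if it is accessible.

Assume the series diverges at every inaccessible endpoint, and let $u\in\mathcal S_h$. Since $U(t+\varepsilon,x)\le U(\varepsilon,x)$, the subsolution $U(t+\varepsilon,x)-u(t,x)$ satisfies the hypotheses of Proposition 8. Letting $\varepsilon\downarrow0$ gives $U\le u$.

**Necessity.** Suppose, say, that $r$ is inaccessible and $\Sigma_r(h)<\infty$. Take $u$ from Proposition 9. If $\ell$ is accessible, then $\ell>-\infty$ and
$$\sup_t|u(t,x)|\le\mathbb P_x(H_c<\infty)=\frac{x-\ell}{c-\ell}\longrightarrow0\qquad(x\downarrow\ell).$$
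In either case $U+\alpha u\in\mathcal S_h$ for every real $\alpha$. So $\mathcal S_h$ has no least element. ∎

## 7. Evaluating the test

By Lemma 6, we may work with $J_r(h)$.

### 7.1 Bounded and linear growth

For $h\equiv1$, monotone convergence and (4) give $J_r(1)=\log\varphi_1(r-)$. By (F3), $1+w\le\varphi_1\le e^w$. So our test reduces to Feller's.

Now let $r=\infty$ and $h(x)=1+x-c$ for $x>c$. By convexity, $\varphi_1\ge\varphi_{1/2}\ge\delta h$.

If $\int^\infty x\,m(dx)=\infty$, then $\varphi_1'\to\infty$. So (4) gives $J_r(h)\ge\sup_x\log(\varphi_1/h)=\infty$.

If the integral is finite, Gronwall's lemma gives $\varphi_1\le Ch$. Then $K(1,x)\le\log h(x)+C$, and $\tau(1,x)\le2\log(\varphi_1/\varphi_{1/2})\le C$. By (M) and (4), $J_r(h)\le C+\sup_x\tau(1,x)<\infty$.

This is the criterion of [BX].

### 7.2 Monotone drifts of arbitrary growth

**Corollary 10.** Let $dX=b(X)\,dt+dW$ on $\mathbb R$, with $b$ odd. Suppose that on $(0,\infty)$ the drift $b$ does not change sign and $|b|$ is nondecreasing. Let $p(x)=\int_0^x\exp(-2\int_0^yb)\,dy$, and let $k:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. Then the conditions of Theorem 1 hold for
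$$h(x)=(1+|p(x)|)\,e^{|x|k(|x|)}$$
if and only if
$$\int_0^\infty\frac{dx}{k(x)+|b(x)|}=\infty.$$

For $b=0$ this is Täcklind's theorem, since the factor $1+|x|$ can be absorbed by replacing $k$ with $k+1$.

*Proof.* We work in the original coordinate with $c=0$; the eigenvalues and $K$ do not depend on the coordinate. Put $N_x(s)=\#\{n:\lambda_n(x)\le s\}$. By Sturm's theorem, this is the number of zeros of $\varphi_{-s}$ in $(0,x]$.

**Counting eigenvalues.** Let $\mu=\sqrt{2s}$ and $D_x(\mu)=\operatorname{Leb}\{y\in(0,x):|b(y)|\le\mu\}$. The Prüfer angle, defined by $\tan\theta=\mu\varphi_{-s}/\varphi_{-s}'$ and $\theta(0)=\pi/2$, satisfies
$$\theta'=\mu+b\sin2\theta.$$
Thus $\theta'\ge\mu/2$ where $|b|\le\mu/2$, and $\theta'\le2\mu$ where $|b|\le\mu$. Where $|b|>\mu$, the angle cannot cross upward a level at which $b\sin2\theta=-|b|$. That region therefore contains at most one zero. Hence
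$$\frac{\mu}{2\pi}D_x(\mu/2)-1\le N_x(s)\le\mu D_x(\mu)+2. \tag{10}$$

**Removing the scale factor.** By (10),
$$\tau(1,x)=\int_0^\infty N_x(s)(1+s)^{-2}ds\le C(1+x).$$
Convexity in natural scale gives $\varphi_1\ge\delta(1+p)$. We also have $\varphi_1\le(1+p)e^{2x}$, as follows.

- If $b\ge0$, then $\varphi_1''\le2\varphi_1$, so $\varphi_1\le e^{2x}$.
- If $b\le0$, then $p'\ge1$ is nondecreasing. So $g=\varphi_1'/p'$ satisfies $g'=2\varphi_1/p'\le2(1+\int_0^xg)$. Hence $g\le e^{2x}$ and $\varphi_1\le1+e^{2x}p$.

Writing $\widetilde K(\lambda,x)=K(\lambda,x)-K(1,x)$, we conclude that, uniformly in $\lambda$,
$$K(\lambda,x)-\log h(x)=\widetilde K(\lambda,x)-xk(x)+O(1+x). \tag{11}$$

**Lower bound.** For $\lambda\ge2$, each eigenvalue not exceeding $\lambda$ contributes at least $\kappa(1)-\kappa(\frac12)$ to $\widetilde K(\lambda,x)$. Fix a sufficiently small $\varepsilon>0$. By (10) and (11),
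$$\Omega(\lambda)\ge\delta x\sqrt\lambda-C\qquad\text{whenever }k(x)+|b(x)|\le\varepsilon\sqrt\lambda.$$
Therefore $\Omega(\lambda)\ge\delta\sqrt\lambda\,\operatorname{Leb}\{y>0:k(y)+|b(y)|\le\varepsilon\sqrt\lambda\}-C$. Tonelli's theorem gives
$$J_r(h)\ge\delta\int_0^\infty\frac{dy}{k+|b|}-C.$$

**Upper bound.** For $\lambda\ge1$, the first two eigenvalues contribute at most $2\log\lambda$ to $\widetilde K$. By (10), the others contribute at most
$$\int_0^\infty(N_x(s)-2)^+\frac{\lambda^2\,ds}{s(s+\lambda)^2}\le\int_0^x\rho(\lambda,y)\,dy,\qquad \rho(\lambda,y):=C\min\Big(\sqrt\lambda,\frac{\lambda^2}{|b(y)|^3}\Big).$$
Since $k$ increases to infinity, (11) gives
$$\Omega(\lambda)\le C+2\log\lambda+\int_0^\infty\big(\rho(\lambda,y)-\tfrac12k(y)\big)^+dy.$$
For fixed $y$, the integral of $(\rho-k/2)^+$ against $\lambda^{-2}d\lambda$ is at most $C\min(1/k(y),1/|b(y)|)$. Hence $J_r(h)\le C+C\int_0^\infty dy/(k+|b|)$. ∎

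### 7.3 Rough periodic media

**Corollary 11.** Let $I=\mathbb R$ and let $m$ be $1$-periodic. Suppose the number $n(s)$ of Dirichlet eigenvalues at most $s$ on one period satisfies $n(s)\asymp s^\alpha$ as $s\to\infty$, where $0<\alpha\le\frac12$. For nondecreasing $k\ge1$, the conditions of Theorem 1 hold for $h(x)=e^{|x|k(|x|)}$ if and only if
$$\int_0^\infty k(x)^{1-1/\alpha}\,dx=\infty.$$

*Proof.* Adding Dirichlet conditions at the ends of the periods shows that, for $x>c$,
$$\lfloor x-c\rfloor\,n(s)\le N_x(s)\le\lceil x-c\rceil\,(n(s)+1).$$
Take $c\in[0,1)$. The lower bound gives $K(\lambda,x)\ge\kappa(1)N_x(\lambda)\ge\delta x\lambda^\alpha$ for $x\ge2$ and large $\lambda$.

The upper bound gives $\tau(\lambda,x)\le C(1+x)\lambda^{\alpha-1}$ for $\lambda\ge1$. By periodicity, $\log\varphi_1(x)\le C(1+x)$. So $K(\lambda,x)\le\log\varphi_\lambda(x)\le C(1+x)\lambda^\alpha$.

Thus, for large $\lambda$ and suitable constants,
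$$\delta\lambda^\alpha\big(\operatorname{Leb}\{k\le\delta\lambda^\alpha\}-2\big)\le\Omega(\lambda)\le C\lambda^\alpha\big(1+\operatorname{Leb}\{k\le C\lambda^\alpha\}\big).$$
Integrate against $\lambda^{-2}d\lambda$. The left endpoint is treated in the same way. ∎

For $dX=\mathfrak s(X)\,dW$ with $\mathfrak s^{-2}$ periodic and merely locally integrable, Krein's eigenvalue asymptotics [KaK] give $\alpha=\frac12$. Täcklind's class is then still exact, even when $\mathfrak s$ and $1/\mathfrak s$ are unbounded on every interval. For singular measures with $\alpha<\frac12$, the exact class is strictly smaller.

### 7.4 Feller's own iterates give the wrong test

The usual proof of Feller's test uses the coefficients $w_n$ in $\varphi_\lambda=\sum_n w_n\lambda^n$. Tikhonov's power-series construction suggests using $w_n$ in place of $\sqrt{v_n}$ in $\Sigma_r(h)$. That test is false, even for $h\equiv1$.

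Take $b(x)=x\log^2(e+|x|)$ in the setting of Section 7.2. This diffusion explodes, so bounded solutions are not unique. By (10), $\lambda_j(\infty)\asymp j\log^2j$ for large $j$. Now $w_n(\infty)$ is the $n$th elementary symmetric function of the numbers $1/\lambda_j(\infty)$. Splitting the indices into residue classes modulo $n$ gives, for $n\ge2$,
$$w_n(\infty)^{1/n}\ge\frac1n\sum_{j\ge n}\frac1{\lambda_j(\infty)}\ge\frac\delta{n\log n}.$$
The modified series therefore diverges, although uniqueness fails.
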